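# Hypocoercivity with rough potentials: the critical Hölder exponent is 3/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Mouhot and Schmeiser proved exponential relaxation for the linear BGK equation under a Poincaré inequality and pointwise bounds on the Hessian of the potential. We show that the conclusion survives the addition of an arbitrary uniformly $\alpha$-Hölder potential if $\alpha>3/4$. The exponent is sharp: if $d\ge2$ and $\alpha<3/4$, a smooth perturbation with arbitrarily small $C^\alpha$ norm can destroy every uniform rate of decay. In particular, the Poincaré inequality alone does not imply hypocoercivity. Both results use a criterion that determines the relaxation time of every potential up to universal constants.

## 1. Introduction

### 1.1 Setting

Let $V\in W^{2,\infty}_{\rm loc}(\mathbb R^d)$ be such that $\mu=e^{-V}dx$ is a probability measure. Put $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ and $F=Me^{-V}$. We study
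$$\partial_tf+Tf=M\int f\,dv-f,\qquad T=v\cdot\nabla_x-\nabla V\cdot\nabla_v, \tag{1}$$
and compare two properties.

**(HC)** For every $\eta>0$ there is $\lambda>0$ such that all solutions of mass one satisfy
$$\|f(t)-F\|^2_{L^2(1/F)}\le(1+\eta)e^{-\lambda t}\|f_0-F\|^2_{L^2(1/F)}\qquad(t\ge0).$$

**(P)** There is $C_P$ such that $\operatorname{Var}_\mu u\le C_P\int|\nabla u|^2d\mu$ for all $u\in H^1(\mu)$.

### 1.2 Previous results

Improving on Hérau [13], Dolbeault, Mouhot and Schmeiser [9, Theorem 2.1], [10] proved (HC) under (P) and the conditions
$$|\nabla^2V|\le c_1(1+|\nabla V|),\qquad \Delta V\le\tfrac\theta2|\nabla V|^2+c_0\quad(\theta<1),\qquad \nabla V\in L^2(\mu).$$
The class of potentials has since been extended in two directions.

* Camrud, Herzog, Stoltz and Gordina [4], and in 2026 Chen, Grothaus and Pfohl [7], work under the condition
$$\forall\varepsilon>0\ \exists C_\varepsilon:\qquad|\nabla^2V|\le\varepsilon|\nabla V|^2+C_\varepsilon. \tag{G}$$
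They treat Langevin dynamics, including singular potentials. Their elliptic estimate is the one that the method of [10] needs for (1).
* Andrieu, Durmus, Nüsken and Roussel [1] and Lu and Wang [14] obtain explicit rates for (1) when $\nabla^2V$ is bounded below, under some further technical conditions. For Langevin dynamics, Fan, Li and Lu [11] need only (P), confinement and the lower bound.

To my knowledge, every previous proof of (HC) uses a pointwise condition on $\nabla^2V$, and it was not known whether (P) alone suffices.

### 1.3 New results

Write $[W]_\alpha=\sup_{0<|x-y|\le1}|W(x)-W(y)|/|x-y|^\alpha$ and $\|W\|_{C^\alpha}=\|W\|_\infty+[W]_\alpha$.

**Theorem 1.** Let $V=V_0+W$ with $V_0,W\in W^{2,\infty}_{\rm loc}$. Assume one of the following.

(a) $V_0$ satisfies (G), and $[W]_\alpha<\infty$ for some $\alpha\in(3/4,1]$. If $d=1$, any $\alpha\in(0,1]$ is allowed.

(b) $\nabla^2V_0$ is bounded below, and $[W]_\alpha<\infty$ with $\alpha=1$.

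Then (HC) holds if and only if (P) holds. The rate $\lambda$ depends only on $\eta,d,C_P,\alpha,[W]_\alpha$ and the constants in the hypothesis on $V_0$.

The perturbation $W$ need not be small or bounded. Its local $W^{2,\infty}$ regularity serves only to define the flow. The case $W=0$ of (a) contains [9, Theorem 2.1]. A new example is $V=\langle x\rangle+e^{-4\langle x\rangle/5}\sin e^{\langle x\rangle}+\mathrm{const}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Theorem 2.** Let $d\ge2$, $0<\alpha<3/4$ and $\varepsilon>0$. Let $V_0$ be any smooth potential with $e^{-V_0}\in L^1$. There is $W\in C^\infty(\mathbb R^d)$ with $\|W\|_{C^\alpha}\le\varepsilon$ such that, for $V=V_0+W+\mathrm{const}$,
$$\sup_{f_0}\frac{\|f(t)-F\|_{L^2(1/F)}}{\|f_0-F\|_{L^2(1/F)}}=1\qquad\text{for every }t\ge0 .$$
The supremum is over probability densities $f_0\neq F$ in $L^2(1/F)$.

For $V_0=|x|^2/2$, the perturbed measure satisfies (P) with $C_P\le e^{2\varepsilon}$. So (P) does not imply (HC), and $3/4$ cannot be lowered in Theorem 1(a). The endpoint $\alpha=3/4$ is not decided here.

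The criterion needs some notation. Let $\nu=F\,dx\,dv$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. The Hamiltonian flow $\Phi_t(x,v)=(X_t,P_t)$ preserves $\nu$. It is global $\nu$-a.e., because a trajectory that blows up has infinite length, while $\int|v|\,d\nu<\infty$. We regard $T$ as the skew-adjoint generator of $U_th=h\circ\Phi_t$. Its domain contains every locally Lipschitz $G$ with $G,TG\in L^2(\nu)$.

Let $S_t$ be the semigroup of (1), acting on $h=f/F-1$ in the mean-zero subspace of $L^2(\nu)$. For functions $u=u(x)$ put
$$\mathcal E(u)=\frac12\int_0^\infty e^{-t}\|U_tu-u\|^2dt,\qquad \mathfrak g=\inf_u\frac{\mathcal E(u)}{\operatorname{Var}_\mu u}.$$

**Theorem 3.** For every $V$, every $t\ge0$ and every $0<\varepsilon\le2/5$,
$$1-2\mathfrak g t\le\|S_t\|\le(1-\varepsilon)^{-1/2}e^{-\varepsilon\mathfrak g t/8}.$$
Hence (HC) holds if and only if $\mathfrak g>0$. In that case (P) holds with $C_P\le1/\mathfrak g$.

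### 1.4 Method and credits

The main step for Theorem 1 is Proposition 4: for $\alpha>3/4$, a potential that is small in $C^\alpha$ deflects most particles only slightly, however large its gradient. For Theorem 2 we build many thin curved channels, which trap particles and turn them.

Several ideas are borrowed.

* The modified energy follows [9], combined with Haraux's link between observability and decay [12].
* The use of Bogovskii's operator in kinetic theory is from Dietert, Hérau, Hutridurga and Mouhot [8].
* Averaging a rough field along curves appears in Catellier–Gubinelli [5] and Champagnat–Jabin [6]. The exponent $3/4$ in [6] concerns the force, and a different problem.
* Section 3 uses Peetre's maximal function, the Rademacher–Menshov argument and induction on scales.
* Section 5 is inspired by channelling in bent crystals and by Chirikov's resonance-overlap criterion. It uses classical Hamiltonian averaging.

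## 2. Proof of Theorem 3

Let $\Pi h=\int hM\,dv$, $h^\perp=h-\Pi h$ and $Rh(x,v)=h(x,-v)$. Then $RU_tR=U_{-t}$ and $R\Pi=\Pi R=\Pi$. After conjugation by $R$, the equation reads $\partial_th=Th-h^\perp$.

For $u=u(x)$ let $f=(1-T)^{-1}u=\int_0^\infty e^{-t}U_tu\,dt$. Then $\|f\|^2=\langle f,u\rangle=\|u\|^2-\mathcal E(u)$. Therefore
$$Tf=f-u,\qquad\|f-u\|^2=\mathcal E(u). \tag{2}$$

**Upper bound.** Define the quadratic form
$$Q(h)=\int_0^\infty2e^{-2t}\|(U_th)^\perp\|^2dt\le\|h\|^2 .$$
Let $h$ have mean zero and put $u=\Pi h$. Since $U_{-t}u=RU_tu$,
$$\|U_{2t}u-u\|=\|(1-R)U_tu\|\le2\|(U_tu)^\perp\|\le2\|(U_th)^\perp\|+2\|h^\perp\|.$$
Thus $\mathcal E(u)\le4Q(h)+4\|h^\perp\|^2$. As $\mathfrak g\le1$, this gives
$$\mathfrak g\|h\|^2\le4Q(h)+5\|h^\perp\|^2.$$

For $h\in D(T)$, integration by parts in $t$ gives $Q(h,Th)=Q(h)-\|h^\perp\|^2$. Along a solution in $D(T)$,
$$\tfrac d{dt}Q(h)=2Q(h)-2\|h^\perp\|^2-2Q(h,h^\perp)\ge Q(h)-3\|h^\perp\|^2 .$$
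So $H=\|h\|^2-\varepsilon Q(h)$ satisfies
$$H'\le-(2-3\varepsilon)\|h^\perp\|^2-\varepsilon Q(h)\le-\tfrac{\varepsilon\mathfrak g}4\|h\|^2 .$$
Since $(1-\varepsilon)\|h\|^2\le H\le\|h\|^2$, the upper bound follows by Gronwall's lemma and density.

**Lower bound.** We always have $\|S_t\|\ge e^{-t}$, which settles the case $\mathfrak g\ge1/2$. Let $\mathfrak g<1/2$.

Conjugation by $R$ shows that $\mathcal K=\Pi(1-T)^{-1}\Pi$ is self-adjoint. The number $\mathfrak g$ is the bottom of the spectrum of $1-\mathcal K$ on mean-zero functions of $x$. Choose such functions $u_n$, of norm one, with $(1-\mathcal K-\mathfrak g)u_n\to0$.

For $f_n=(1-T)^{-1}u_n$ we have $\|f_n\|^2\to1-\mathfrak g$ and $Tf_n-f_n^\perp=-(1-\mathcal K)u_n$. Hence
$$\|S_t\|\ge1-\frac{t\mathfrak g}{\sqrt{1-\mathfrak g}}\ge1-2\mathfrak gt .$$

Finally, $\|U_tu-u\|\le t\|\nabla u\|$ gives $\mathcal E(u)\le\|\nabla u\|^2$, so $C_P\le 1/\mathfrak g$. ∎

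## 3. The deflection estimate

Let $dm=(1+|x|+|v|)^{-2d-1}dx\,dv$. This is a finite measure.

**Proposition 4.** Let $\alpha\in(3/4,1)$, or let $d=1$ and $\alpha\in(0,1)$. There are $C,\beta>0$, depending only on $d$ and $\alpha$, with the following property. If $\varphi\in W^{2,\infty}$ has compact support and $\|\varphi\|_{C^\alpha}\le\delta\le1$, then its flow satisfies
$$\int\sup_{0\le t\le1}|P_t-v|\,dm\le C\delta^\beta .$$

If $d=1$, energy conservation gives $|P_t^2-v^2|\le4\delta$, and $P_t$ keeps its sign when $v^2>4\delta$. So $|P_t-v|\le C\sqrt\delta$. From now on $\alpha>3/4$.

Take a Littlewood–Paley decomposition $\varphi=\sum_{j\ge0}\varphi_j$. The spectrum of $\varphi_j$ lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, or in $\{|\xi|\le2\}$ if $j=0$. Also $\|\nabla\varphi_j\|_\infty\le C\delta2^{j(1-\alpha)}$.

The flows of the partial sums converge to the flow of $\varphi$. By Fatou's lemma we may assume that the sum is finite, provided no constant depends on the number of terms.

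All partial sums are uniformly bounded. By Liouville's theorem and energy conservation, each of their flows $\Psi_t$ satisfies
$$(\Psi_t)_*m\le Cm\qquad(|t|\le1). \tag{3}$$

### 3.1 Integrals along curves

For a bounded function $G$, a curve $\gamma$, an interval $I$ and $\ell>0$, put
$$N_\ell(G;\gamma,I)=\sup_{y\in\mathbb R^d}(1+|y|/\ell)^{-d}\sup_{J\subset I}\Big|\int_JG(\gamma(s)+y)\,ds\Big|,$$
where $J$ runs over subintervals. This quantity is monotone and subadditive in $I$. For $K\ge1$ we have $N_\ell\le N_{K\ell}\le K^dN_\ell$.

**Lemma 5.** Let $G$ have spectrum in $\{|\xi|\le2\lambda\}$, and let $\ell\ge1/\lambda$. With $C=C(d)$:

(a) $N_\ell(\nabla G)\le C\lambda N_\ell(G)$. If the spectrum avoids $\{|\xi|<\lambda/2\}$, then also $\lambda N_\ell(G)\le CN_\ell(\nabla G)$.

(b) For Lipschitz $e:I\to\mathbb R^d$,
$$N_\ell(G;\gamma+e,I)\le C(1+\|e\|_\infty/\ell)^d\Big(1+\lambda\int_I|e'|\Big)N_\ell(G;\gamma,I).$$

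(c) We have
$$N_{1/\lambda}(G;\gamma,I)^2\le C\int\sup_{J\subset I}\Big|\int_JG(\gamma+y)\,ds\Big|^2\frac{\lambda^d\,dy}{(1+\lambda|y|)^{2d}}.$$

*Proof.* For any kernel $k$,
$$N_\ell(k*G)\le N_\ell(G)\int|k(y)|(1+|y|/\ell)^ddy.$$
On the given spectra, differentiation and its inverse are convolutions with Schwartz kernels at scale $1/\lambda$. This proves (a). For (c), write $G=k*G$ with such a kernel and apply Cauchy–Schwarz.

For (b), let $H(t,y)=\int_a^tG(\gamma(s)+y)\,ds$. The chain rule gives
$$\int_a^bG(\gamma+e+y)\,ds=H(b,y+e(b))-\int_a^b\nabla_yH(s,y+e(s))\,e'(s)\,ds. \tag{4}$$
Now apply (a). ∎

Fix $j\ge1$. Put $\lambda=2^j$ and $\psi=\sum_{i\le j}\varphi_i$. Let $\Psi_t$ be the flow of $\psi$, and let $\gamma_z$ be the position along the trajectory from $z\in\mathbb R^{2d}$. Put $\ell=K/\lambda$, where $K$ is a large power of 2 chosen below.

**Lemma 6.** There is $c_0=c_0(d)>0$ with the following property. Suppose that $\gamma''=-\nabla\psi(\gamma)-b(s)$ on $[0,\tau]$, with
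$$\tau N_\ell(\nabla^2\psi;\gamma,[0,\tau])\le\frac{c_0}K,\qquad\sup_{t\le\tau}\Big|\int_0^tb\Big|\le\frac1{4\lambda\tau}.$$
Let $|y|+\tau|w|\le4\ell$ and $z=(\gamma(0)+y,\gamma'(0)+w)$. Then on $[0,\tau]$,
$$\gamma_z(s)=\gamma(s)+y+sw+e(s),\qquad e(0)=0,\qquad|e'|\le\frac1{\lambda\tau}.$$

*Proof.* Let $D=\gamma_z-\gamma$. As long as $|e'|\le1/(\lambda\tau)$, we have $|D|\le5\ell$ and $\int|D'|\le5\ell$. Moreover
$$e'(t)=-\int_0^t[\nabla\psi(\gamma+D)-\nabla\psi(\gamma)]\,ds+\int_0^tb .$$
Apply (4) with $G=\nabla\psi$. The first integral equals
$$H(t,D(t))-H(t,0)-\int_0^t\nabla_yH(s,D(s))D'(s)\,ds.$$
Its norm is at most $C\ell N_\ell(\nabla^2\psi;\gamma,[0,\tau])\le Cc_0/(\lambda\tau)$. For small $c_0$ we get $|e'|\le1/(2\lambda\tau)$. Since $e'(0)=0$, a continuity argument concludes. ∎

### 3.2 Square-root cancellation

Define the good set
$$\mathcal G_\tau=\{z:\ \tau N_\ell(\nabla^2\psi;\gamma_z,[0,\tau])\le c_0/K\}.$$
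Put
$$\mathcal X(\tau)=\sup_g\int_{\mathcal G_\tau}N_{1/\lambda}(\nabla g;\gamma_z,[0,\tau])^2\,dm(z).$$
The supremum is over bounded $g$ with spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$ and $\|\nabla g\|_\infty\le1$.

**Lemma 7.** For each $\varepsilon>0$ one can choose $K$, independently of $j$, so that
$$\mathcal X(\tau)\le C_\varepsilon\lambda^{-2}(\lambda\tau)^{1+\varepsilon}\qquad(1/\lambda\le\tau\le1).$$

*Proof.* Trivially $\mathcal X(\tau)\le C\tau^2$. It suffices to prove, with $C$ independent of $K$, that
$$\mathcal X(K\tau)\le CK(\log K)^3\,\mathcal X(\tau)\qquad(1/\lambda\le\tau\le1/K). \tag{5}$$
Indeed, we then choose $K$ with $C(\log K)^3\le K^\varepsilon$ and iterate from $\tau\in[1/\lambda,K/\lambda)$.

*Step 1: localisation.* Fix $z\in\mathcal G_{K\tau}$. Put
$$\mathcal B=\{(y,w):|y|\le\ell,\ |w|\le1/(\lambda\tau)\},\qquad I_k=[k\tau,(k+1)\tau]\quad(0\le k<K).$$
For $\zeta=(y,w)\in2\mathcal B$, let $\gamma^\zeta(s)=\gamma_z(s)+y+sw$.

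Lemma 6 on $[0,K\tau]$ gives $\gamma_{z+\zeta}=\gamma^\zeta+e$, with $\|e\|_\infty\le\int|e'|\le1/\lambda$. By Lemma 5(b), the quantities $N_{1/\lambda}(\nabla g;\cdot,I)$ for these two curves are comparable for every $I\subset[0,K\tau]$.

On $I_k$, the difference $\gamma_{z+\zeta}-\gamma_z$ has size at most $5\ell$ and variation at most $3/\lambda$. Lemma 5(b) gives
$$\tau N_\ell(\nabla^2\psi;\gamma_{z+\zeta},I_k)\le Cc_0/K^2.$$
For large $K$, therefore,
$$\Psi_{k\tau}(z+\zeta)\in\mathcal G_\tau . \tag{6}$$

*Step 2: almost orthogonality.* Put
$$a_k(\zeta)=\int_{I_k}g(\gamma^\zeta)\,ds,\qquad n_k(\zeta)=N_{1/\lambda}(\nabla g;\gamma^\zeta,I_k),\qquad D_k=\nabla_w-k\tau\nabla_y .$$
Then $D_ka_k=\int_{I_k}(s-k\tau)\nabla g(\gamma^\zeta)\,ds$. Integration by parts in $s$ and Lemma 5(a) give
$$|a_k|\le Cn_k/\lambda,\quad|\nabla_ya_k|\le n_k,\quad|D_ka_k|\le\tau n_k,\quad|D_k\cdot\nabla_ya_k|\le C\lambda\tau n_k .$$
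Take a cutoff $0\le\chi\le1$, equal to 1 on $\mathcal B$ and supported in $2\mathcal B$, with $|\nabla_y\chi|\le C\lambda/K$ and $|\nabla_w\chi|\le C\lambda\tau$. Then $|D_l\chi|\le C\lambda\tau$ for $0\le l<K$. Since $D_k-D_l=(l-k)\tau\nabla_y$, integration by parts in $\zeta$ gives
$$(l-k)\tau\int\chi\,\nabla_ya_k\cdot\nabla_ya_l=\int\chi\,D_ka_k\cdot\nabla_ya_l+\int a_k\,D_l\cdot(\chi\nabla_ya_l).$$
Consequently
$$\Big|\int\chi\,\nabla_ya_k\cdot\nabla_ya_l\,d\zeta\Big|\le\frac C{1+|k-l|}\int_{2\mathcal B}n_kn_l\,d\zeta .$$
For any set $A$ of indices, it follows that
$$\int_{\mathcal B}\Big|\sum_{k\in A}\nabla_ya_k\Big|^2d\zeta\le C\log K\sum_{k\in A}\int_{2\mathcal B}n_k^2\,d\zeta.$$
Every interval $J\subset[0,K\tau]$ is a union of $O(\log K)$ dyadic blocks of intervals $I_k$ and at most two pieces of single intervals $I_k$. Each $k$ belongs to $O(\log K)$ dyadic blocks. Hence
$$\int_{\mathcal B}\sup_J\Big|\int_J\nabla g(\gamma^\zeta)\,ds\Big|^2d\zeta\le C(\log K)^3\sum_k\int_{2\mathcal B}n_k^2\,d\zeta. \tag{7}$$

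*Step 3: summation.* For $y'\in\mathbb R^d$ put
$$E_{y'}(z')=1_{\mathcal G_\tau}(z')\,N_{1/\lambda}(\nabla g(\cdot+y');\gamma_{z'},[0,\tau])^2.$$
Then $\int E_{y'}\,dm\le\mathcal X(\tau)$. Apply (7) to every translate $g(\cdot+y')$. By Lemma 5(c), the comparison in Step 1 and (6),
$$\int_{z+\mathcal B}N_{1/\lambda}(\nabla g;\gamma_{z'},[0,K\tau])^2dz'\le C(\log K)^3\sum_k\int\frac{\lambda^d\,dy'}{(1+\lambda|y'|)^{2d}}\int_{z+2\mathcal B}E_{y'}(\Psi_{k\tau}z')\,dz'.$$
Choose a maximal family of points $z_i\in\mathcal G_{K\tau}$ whose pairwise differences lie outside $\mathcal B$. The sets $z_i+\mathcal B$ cover $\mathcal G_{K\tau}$, and the sets $z_i+2\mathcal B$ have bounded overlap.

Both radii of $\mathcal B$ are at most 1, so the density of $m$ is comparable to a constant on each $z_i+2\mathcal B$. Summing over $i$ and using (3) proves (5). ∎

### 3.3 Proof of Proposition 4

Fix $0<\varepsilon<\alpha-3/4$ and the corresponding $K$. Along the trajectory $X$ of the full potential $\varphi$, put, for $I\subset[0,1]$,
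$$n_j(I)=N_{2^{-j}}(\nabla\varphi_j;X,I),\qquad A_j(I)=|I|\sum_i2^{\min(i,j)}n_i(I).$$
We have $A_j\le A_i\le2^{i-j}A_j$ for $i\ge j$. We also have the trivial bound
$$n_j(I)\le C\delta\,2^{j(1-\alpha)}|I|. \tag{8}$$

*Step 1: transfer to the full flow.* Let $j\ge1$ and $I=[a,a+\tau]$. Suppose that $A_j(I)\le c_1$, where $c_1$ is a small constant.

By Lemma 5(a), $\tau N_\ell(\nabla^2\psi;X,I)\le CK^dc_1$. The integrals of $b=\sum_{i>j}\nabla\varphi_i(X)$ over subintervals of $I$ are at most $c_1/(\lambda\tau)$. So Lemma 6 applies with $y=w=0$.

Together with Lemma 5(b), it shows for small $c_1$ that $z=(X_a,P_a)$ lies in $\mathcal G_\tau$, and that
$$n_j(I)\le CN_{1/\lambda}(\nabla\varphi_j;\gamma_z,[0,\tau]).$$
Use Lemma 7 and (3) when $|I|>2^{-j}$, and use (8) otherwise. For every fixed $I$ and every $j\ge0$,
$$\int1_{\{A_j(I)\le c_1\}}\,n_j(I)^2\,dm\le C2^{j(1-2\alpha+\varepsilon)}|I|\min(1,2^j|I|). \tag{9}$$

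*Step 2: a square function.* Let $\mathcal D_k$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-k}$. Put
$$R_j=\sqrt2\sum_{k\ge0}\Big(\sum_{J\in\mathcal D_k}1_{\{A_j(J)\le c_1\}}n_j(J)^2\Big)^{1/2}.$$
By (9),
$$\|R_j\|_{L^2(m)}\le C2^{j(1/2-\alpha+\varepsilon)}.$$
Up to a null set, an interval is a non-overlapping union of dyadic intervals, with at most two of each length. By Minkowski's inequality, every family of non-overlapping intervals with $A_j(I)\le c_1$ satisfies
$$\sum_In_j(I)^2\le R_j^2. \tag{10}$$

*Step 3: stopping times.* Define $\eta>0$ by $2\eta=\frac43(\alpha-\varepsilon)-1$. Choose an integer $L$ with $4\sum_{k>L}2^{-k\eta}\le\frac12$, and put $c=2^{-L}c_1$.

Fix a trajectory. For each $j$, partition $[0,1]$ from left to right into the longest possible intervals with $A_j(I)\le c$. Call this partition $\mathcal P_j$. It is finite by (8), and $A_j(I)=c$ for all its intervals except possibly the last. Put
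$$Y_j=\sum_{I\in\mathcal P_j}n_j(I)\ge n_j([0,1]).$$

Let $i>j$. An interval $J\in\mathcal P_i$ overlaps at most two intervals of $\mathcal P_j$. Otherwise it would strictly contain an interval $I$ with $A_j(I)=c$, which would give $A_i(J)\ge A_j(J)>c$. Therefore
$$\sum_{I\in\mathcal P_j}n_i(I)\le2Y_i.$$

Call $I\in\mathcal P_j$ *high* if $2^j|I|\sum_{i>j+L}n_i(I)\ge c/2$. For such an interval,
$$n_j(I)\le \frac c{2^j|I|}\le2\sum_{i>j+L}n_i(I).$$
So the high intervals contribute at most $4\sum_{i>j+L}Y_i$ to $Y_j$.

Let $\mathcal L$ be the set of intervals that are neither high nor last. Each $I\in\mathcal L$ satisfies
$$|I|^{-1}\le\frac2c\sum_{i\le j+L}2^in_i(I),$$
and $A_i(I)\le c_1$ for $i\le j+L$. Since $\sum|I|\le1$, Hölder's inequality and (10) give
$$(\#\mathcal L)^{3/2}\le\Big(\sum_{I\in\mathcal L}|I|^{-2}\Big)^{1/2}\le CZ_j,\qquad Z_j=\sum_{i\le j+L}2^iR_i .$$
Apply Cauchy–Schwarz and (10) to the intervals that are not high. We obtain
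$$Y_j\le C(1+Z_j^{1/3})R_j+4\sum_{i>j+L}Y_i .$$
Multiply by $2^{j\eta}$ and sum over the finitely many $j$. The last term is absorbed, by the choice of $L$. Moreover
$$\int(1+Z_j^{1/3})R_j\,dm\le C2^{j[\frac13(\frac32-\alpha+\varepsilon)+\frac12-\alpha+\varepsilon]}=C2^{-2\eta j}.$$
Hence $\int n_j([0,1])\,dm\le C2^{-\eta j}$. Together with (8), this gives
$$\int\sup_{t\le1}|P_t-v|\,dm\le C\sum_j\min\big(\delta2^{j(1-\alpha)},2^{-\eta j}\big)\le C\delta^{\eta/(1-\alpha+\eta)}.\qquad∎$$

## 4. Proof of Theorem 1

By Theorem 3, it suffices to deduce from (P) that $\operatorname{Var}_\mu u\le C\mathcal E(u)$.

A mollification of $W$ at scale 1 has bounded gradient and Hessian. Moving it into $V_0$ preserves the hypothesis on $V_0$. We may therefore assume $\|W\|_{C^\alpha}<\infty$. The probability measure $\mu_0\propto e^{-V_0}dx$ is then comparable to $\mu$, so it also satisfies (P). In case (a) we may assume $\alpha<1$.

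### 4.1 A local inequality

Write $u_B$ for the Lebesgue average on a ball $B$, and $[V]_{\alpha,B}$ for the Hölder seminorm on $B$.

**Lemma 8.** Let $\alpha$ be as in Proposition 4. There are $\delta_0,C>0$, depending only on $d$ and $\alpha$, with the following property. If $B$ is a ball of radius $r$ and $r^\alpha[V]_{\alpha,2B}\le\delta_0$, then for $u\in L^2(B)$ and $f\in D(T)$,
$$\int_B|u-u_B|^2dx\le C\int_B\int_{|v|\le2}\big(|f-u|^2+r^2|Tf|^2\big)\,dv\,dx .$$

*Proof.* By scaling and subtracting a constant, take $B=B_1$ and $u_B=0$. Below, $\|\cdot\|_2$ denotes unweighted $L^2$ norms over $B_1$ or $B_1\times B_2$.

We use $f\in D(T)$ only through the identity $\iint f\,TG=-\iint G\,Tf$, for Lipschitz $G$ compactly supported in $B_1\times\mathbb R^d$. We may therefore subtract $V(0)$ and cut $V$ off outside $B_1$, so that $V$ has compact support and $\|V\|_{C^\alpha}\le C\delta_0$.

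By Bogovskii's theorem [3], there is $Z\in H^1_0(B_1)^d$ with $\operatorname{div}Z=u$ and $\|Z\|_{H^1}\le C\|u\|_2$. For $k\ge1$, let $Z^{(k)}$ be the mollification of $Z(\cdot/(1-2^{-k}))$ at scale $2^{-k-1}$. Put $Z^{(0)}=0$ and $Z_k=Z^{(k)}-Z^{(k-1)}$.

These fields are compactly supported in $B_1$, and $Z^{(k)}\to Z$ in $H^1$. For all $n\ge0$,
$$\|\nabla^nZ_k\|_2\le C_n2^{k(n-1)}\|u\|_2.$$
Cover $B_1$ with bounded overlap by balls $B'$ of radius $2^{-k}$. Sobolev's inequality on each $B'$ gives
$$\sum_{B'}|B'|\sup_{B'}\big(2^k|Z_k|+|\nabla Z_k|\big)^2\le C\|u\|_2^2. \tag{11}$$

Choose $b\in C_c^\infty(B_1)^d$ with $\int v\otimes b(v)\,dv=\mathrm{Id}$. Put
$$b_k=2^k\int_0^{2^{-k}}b(P_t)\,dt,\qquad\omega_k=\sup_{0\le t\le2^{-k}}|b(P_t)-b(v)|.$$
Then $|b_k-b|\le\omega_k$. Also $Tb_k=2^k(b(P_{2^{-k}})-b(v))$, so $|Tb_k|\le2^k\omega_k$. For small $\delta_0$, energy conservation shows that $b_k$ and $\omega_k$ vanish for $|v|>2$.

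Rescale $B'$ to the unit ball. Trajectories with $|v|\le2$ then stay in $B_4$ up to time 1. After subtracting a constant and cutting off outside $B_4$, the rescaled potential has $C^\alpha$ norm at most $C\delta_02^{-k\alpha}$. Since $b$ is bounded and Lipschitz, Proposition 4 gives
$$\int_{B'}\int\omega_k^2\,dv\,dx\le C|B'|(\delta_02^{-k\alpha})^\beta. \tag{12}$$

Let $G=\sum_{k\le n}Z_k\cdot b_k$. By (11) and (12),
$$TG=b\cdot(v\cdot\nabla)Z^{(n)}+E_n,\qquad\|E_n\|_2\le C\delta_0^{\beta/2}\|u\|_2 .$$
In particular $\|G\|_2+\|TG\|_2\le C\|u\|_2$. Now
$$\int u\operatorname{div}Z^{(n)}=\iint(u-f)\,TG-\iint G\,Tf-\iint uE_n .$$
The left side tends to $\|u\|_2^2$ as $n\to\infty$. For small $\delta_0$ the last term is absorbed, and the lemma follows. ∎

### 4.2 Case (a)

*A weighted Poincaré inequality.* We claim that every locally Lipschitz $\tilde u\in L^2(\mu_0)$ satisfies
$$\operatorname{Var}_{\mu_0}\tilde u\le C\int\langle\nabla V_0\rangle^{-2}|\nabla\tilde u|^2d\mu_0. \tag{13}$$
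For compactly supported Lipschitz $\zeta$, integration by parts gives
$$\int|\nabla V_0|^2\zeta^2d\mu_0=\int(\zeta^2\Delta V_0+2\zeta\nabla\zeta\cdot\nabla V_0)\,d\mu_0.$$
By (G), it follows that $\int\langle\nabla V_0\rangle^2\zeta^2d\mu_0\le C\int(\zeta^2+|\nabla\zeta|^2)\,d\mu_0$. Cutoffs remove the support condition. With (P), we get
$$\int\langle\nabla V_0\rangle^2\zeta^2d\mu_0\le C_*\int|\nabla\zeta|^2d\mu_0\qquad\text{if }\int\zeta\,d\mu_0=0 .$$
Let $w=\langle\nabla V_0/R\rangle^{-1}$ with $R\ge1$. Then $1\le w\langle\nabla V_0\rangle\le R$, and (G) gives
$$|\nabla w|\le(\varepsilon+C_\varepsilon/R)\,w\langle\nabla V_0\rangle.$$
Take $\zeta=w(\tilde u-a)$, with the constant $a$ chosen so that $\zeta$ has mean zero. For small $\varepsilon$ and then large $R$, the term containing $\nabla w$ is absorbed. This gives $\int(\tilde u-a)^2d\mu_0\le4C_*\int w^2|\nabla\tilde u|^2d\mu_0$, which proves (13).

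*Covering.* By (G), the function $r(x)=\kappa/\langle\nabla V_0(x)\rangle$ is $\frac1{100}$-Lipschitz for small $\kappa$. Take a Whitney covering by balls $B^i=B(x_i,r_i)$ with $r_i=r(x_i)$, and a subordinate partition of unity $\chi_i$ with $|\nabla\chi_i|\le C/r_i$. The balls $4B^i$ have bounded overlap. If $B^k$ meets $B^i$, then $B^k\subset4B^i$ and $r_k\asymp r_i$.

We have
$$r_i^\alpha[V]_{\alpha,8B^i}\le C\kappa+\kappa^\alpha[W]_\alpha.$$
So for small $\kappa$, Lemma 8 applies to every $4B^i$, and $V$ has uniformly bounded oscillation on these balls.

Put $\tilde u=\sum_i\chi_iu_{B^i}$. On $B^i$ we have $\tilde u-u_{4B^i}=\sum_k\chi_k(u_{B^k}-u_{4B^i})$. Hence
$$\int_{B^i}\big(|u-\tilde u|^2+r^2|\nabla\tilde u|^2\big)dx\le C\int_{4B^i}|u-u_{4B^i}|^2dx .$$
Apply Lemma 8 with $f=(1-T)^{-1}u$, multiply by $e^{-V(x_i)}$ and sum over $i$. By (2),
$$\int\big(|u-\tilde u|^2+r^2|\nabla\tilde u|^2\big)d\mu\le C\mathcal E(u).$$
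With (13), this gives $\operatorname{Var}_\mu u\le C\mathcal E(u)$.

### 4.3 Case (b)

Let $L_0=\Delta-\nabla V_0\cdot\nabla$. For $\phi\in C_c^\infty$ put $G=e^Wv\cdot\nabla\phi$. Then
$$TG=e^W\big[L_0\phi+(v\otimes v-\mathrm{Id}):(\nabla^2\phi+\nabla W\otimes\nabla\phi)\big].$$
Bochner's identity reads
$$\int(L_0\phi)^2d\mu_0=\int\big(|\nabla^2\phi|^2+\nabla^2V_0\nabla\phi\cdot\nabla\phi\big)d\mu_0.$$
Together with (P), it gives $\|G\|+\|TG\|\le C\|L_0\phi\|_{L^2(\mu_0)}$.

With $f$ as in (2), we have $\langle u,TG\rangle=\langle u-f,TG\rangle-\langle Tf,G\rangle$. Therefore
$$\Big|\int u\,L_0\phi\,d\mu_0\Big|\le C\mathcal E(u)^{1/2}\|L_0\phi\|_{L^2(\mu_0)} .$$
Since $V_0$ is locally Lipschitz, $L_0$ is essentially self-adjoint on $C_c^\infty$ [2]. By (P), $L_0C_c^\infty$ is thus dense in the mean-zero subspace of $L^2(\mu_0)$. Hence $\operatorname{Var}_{\mu_0}u\le C\mathcal E(u)$. ∎

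## 5. Proof of Theorem 2

Fix $\alpha<3/4$. We first show that an arbitrarily small potential can almost stop the motion in one direction.

**Proposition 9.** Let $s,\varepsilon\in(0,1)$, and let $e$ be a unit vector. There is a random smooth potential $W$, with $\|W\|_{C^\alpha}\le\varepsilon$ for every realisation, whose flow satisfies
$$\sup_x\ \mathbb E\int|e\cdot(X_s-x)|\,M(v)\,dv\le\varepsilon s .$$

Since $\varepsilon$ is arbitrary, scaling reduces the proof to $s=1$. We take $e=e_1$ and let $W$ depend only on $(q,r)=(x_1,x_2)$. So we may assume $d=2$. The *slope* of a trajectory is $b=v_1/v_2=dq/dr$.

### 5.1 A random cell

Fix $B\ge2$ and $0<\eta<\min(\frac1{20},\frac15(\frac34-\alpha))$. Constants may depend on $B$ and $\eta$. For large $\lambda$ put
$$\rho=\lambda^{-\eta},\qquad\theta=\lambda^{-1/2}\rho^{-3/2},\qquad\kappa=\rho^2\theta^2=\frac1{\lambda\rho},\qquad\delta=\kappa\theta^{-1/2}=\lambda^{-3/4}\rho^{-1/4}.$$
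Let $N=\lceil2B/\theta\rceil$. By the Rudin–Shapiro construction [15], there are signs $\epsilon_n=\pm1$ with
$$\sup_t\Big|\sum_{|n|\le N}\epsilon_ne^{int}\Big|\le C\sqrt N.$$

A cell occupies the strip $0\le r\le2$ and has two layers. All its random parameters are independent and uniformly distributed.

**The channel layer** is
$$W=-\kappa\chi(r)\sum_{|n|\le N}\epsilon_n\cos\phi_n,\qquad\phi_n=\lambda\big(q-b_nr-\tfrac a2r^2\big)+\omega,\qquad b_n=b_*+n\theta .$$
The random parameters are $a\in[-3B,3B]$, $b_*\in[0,\theta)$ and $\omega\in[0,2\pi)$. The smooth cutoff $\chi$ is supported in $(0,1)$, equals 1 on $[1/\lambda,1-1/\lambda]$, and satisfies $|\chi'|\le C\lambda$.

The Rudin–Shapiro bound and Bernstein's inequality give
$$|W|\le C\delta,\qquad|\nabla W|\le C\lambda\delta,\qquad\|W\|_{C^\alpha}\le C\lambda^\alpha\delta. \tag{14}$$

**The smoothing layer** is
$$W=g\,\chi_1(r)\sin\big(q/(10B)+\omega'\big).$$
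The random parameters are $g\in[-\theta,\theta]$ and $\omega'\in[0,2\pi)$. Here $\chi_1\ge0$ is a fixed nonzero bump function supported in $(1,2)$.

Finally, with probability $1/2$ we reflect the cell by $r\mapsto2-r$.

**Lemma 10.** Let $\lambda$ be large. Let a particle enter the cell with speed $\sigma\in[1/B,B]$ and slope $b$.

(i) If $|b|\le9B$, it crosses the cell with $r$ monotone. The modulus of its slope stays below $\max(|b|,7B)+C\lambda^{-1/4}$.

(ii) If $|b|\le B$, the law of its exit slope dominates $c\rho$ times Lebesgue measure on $[-B,B]$.

*Proof of (i).* The smoothing layer changes the slope by $O(\theta)=O(\lambda^{-1/4})$.

In the channel layer, consider a time interval on which the modulus of the slope lies in $[7B,10B]$. Its duration is $O(1)$. Put $\Omega_n=v_1-(b_n+ar)v_2$. Since $|b_n+ar|\le6B$, we have $|\Omega_n|\ge c$. By (14), $|\dot\Omega_n|\le C\lambda\delta$. The equation of motion is
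$$\dot v_1=\kappa\chi\sum_n\frac{\epsilon_n}{\Omega_n}\,\frac d{dt}\cos\phi_n .$$
Integrate by parts in time, using that $\chi$ has bounded variation. Then $v_1$ changes by at most $C\kappa N\lambda\delta\le C\lambda^{-1/4}$.

The speed is $\sigma+O(\delta)$, so the slope also changes by $O(\lambda^{-1/4})$. This bounds the slope as claimed and keeps $v_2$ away from zero. The argument applies to both directions of crossing.

*Proof of (ii).* With probability $1/2$ the particle meets the channel layer first. By symmetry, we may assume that the cell is not reflected and that the particle enters at $r=0$.

*Trapping claim.* There is $c_*>0$ with the following property. Suppose that at entry, for some $n$, we have $|b-b_n|\le c_*\rho\theta$, and $\phi_n$ is within $c_*$ of a maximum point $y_0$ of $\epsilon_n\cos$. Then the slope at $r=1$ is $b+a+O(\rho\theta)$.

*Step 1: a perturbed pendulum.* Use $r$ as the time variable and put $p=v_1$. The motion has Hamiltonian
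$$H=-(\sigma^2-2W-p^2)^{1/2}.$$
Let $h(p)=-(\sigma^2-p^2)^{1/2}$, and define $\bar p(r)$ by $h'(\bar p)=b_n+ar$. Introduce the variables
$$y=\phi_n-y_0,\qquad\xi=\frac{p-\bar p}{\rho\theta},\qquad t=\lambda\theta r .$$
In the two end zones of width $1/\lambda$, (14) shows that $p$ changes by $O(\delta)=o(\rho\theta)$. So $y$ and $\xi$ change there by $o(1)$, and it remains to treat the zone where $\chi=1$.

In that zone $W/\kappa=-\cos y+w(t,y)$, where
$$w=-\sum_{k\ne n}\epsilon_k\cos\big(y+y_0-(k-n)t\big).$$
Direct substitution shows that $(y,\xi)$ evolves in time $t$ with Hamiltonian $\rho\mathcal H$, where
$$\mathcal H=\kappa^{-1}\big[H-h(\bar p)-h'(\bar p)(p-\bar p)+\bar p'y/\lambda\big].$$
We regard $\mathcal H$ as a function of $(t,r,y,\xi)$ that is $2\pi$-periodic in $t$. The variable $r$ is slow: $dr/dt=1/(\lambda\theta)\le\rho$. In Steps 1 and 2, every $O(\cdot)$ bound is uniform in $t$ and also holds for any fixed number of derivatives in $(r,y,\xi)$.

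Work on $|y|,|\xi|\le2$. There $w=O(\theta^{-1/2})$, and Taylor expansion gives
$$\mathcal H=\tfrac12A(r)\xi^2+D(r)(-\cos y+w)+O(\rho).$$
Here $A=h''(\bar p)$ and $D=(\sigma^2-\bar p^2)^{-1/2}$ are smooth, bounded and bounded away from zero. The error has four parts:

* the cubic term in $p-\bar p$, of size $\rho\theta$;
* the variation in $p$ of the coefficient of $W$, of size $\rho\theta^{1/2}$;
* the term $W^2/\kappa$, of size $\rho^2\theta$;
* the term $\bar p'y/(\lambda\kappa)$, of size $\rho$.

The primitive $S=\int_0^tw\,dt$ is periodic in $t$, and termwise integration gives $S=O(\log\lambda)$. Use the new momentum $\tilde\xi=\xi+\rho D\,\partial_yS$. This replaces $\mathcal H$ by
$$\mathcal H(t,r,y,\tilde\xi-\rho D\,\partial_yS)-Dw-\frac{D'S}{\lambda\theta}.$$
Drop the tilde and add the irrelevant function $D(r)$. The new $\mathcal H$ equals $\mathcal H_0+O(\rho^{1/2})$, where
$$\mathcal H_0=\tfrac12A\xi^2+D(1-\cos y).$$

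*Step 2: averaging.* Suppose that $\mathcal H=\bar{\mathcal H}+\mathcal R$, where $\bar{\mathcal H}=\mathcal H_0+O(\rho^{1/2})$ is independent of $t$, and $\mathcal R=O(\gamma)$ has mean zero in $t$, with $\gamma\le\rho^{1/2}$.

Put $\Sigma=\rho\int_0^t\mathcal R\,dt$. Let $\Theta^s$ be its Hamiltonian flow in $(y,\xi)$, with $t$ and $r$ frozen. The canonical change of variables $\Theta^1=\mathrm{id}+O(\rho\gamma)$ is periodic in $t$. It replaces $\mathcal H$ by
$$\mathcal H\circ\Theta^1-\int_0^1\Big(\mathcal R+\frac{\partial_r\Sigma}{\rho\lambda\theta}\Big)\circ\Theta^s\,ds=\bar{\mathcal H}+O(\rho\gamma).$$
Move the mean of the new remainder into $\bar{\mathcal H}$ and repeat. After $\lceil1/\eta\rceil$ steps we have $\mathcal R=O(1/\lambda)$ on $|y|,|\xi|\le3/2$. The total change of variables is $o(1)$.

*Step 3: confinement.* Since $|\partial_r\mathcal H_0|\le C\mathcal H_0$, along the motion we have
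$$\frac d{dr}\bar{\mathcal H}=\partial_r\bar{\mathcal H}+\lambda\theta\rho\{\bar{\mathcal H},\mathcal R\}\le C\bar{\mathcal H}+C\rho^{1/2}.$$
Also $\mathcal H_0\asymp y^2+\xi^2$. Gronwall's lemma gives $y^2+\xi^2\le Cc_*^2+o(1)$ as long as $|y|,|\xi|\le1$. For small $c_*$ the motion therefore stays in this region for all $r\le1$. This proves the claim.

*Step 4: the lower bound on the law.* The hypothesis of the claim depends only on $(b_*,\omega)$. It has probability at least $c\rho$.

Now let a particle enter the smoothing layer with slope $b'$, where $|b'|\le2B$. With probability $1/(2\pi)$, the phase $q/(10B)+\omega'$ is within $1/2$ of $2\pi\mathbb Z$ at entry. Its cosine then stays above $\cos(7/10)$ along the straight crossing.

Differentiating the equations of motion at $g=0$, we see that the exit slope $b''$ satisfies $c\le|\partial_gb''|\le C$ for $|g|\le\theta$. Also $b''=b'$ at $g=0$. So the law of $b''$ dominates $(c/\theta)1_{\{|b''-b'|\le c\theta\}}\,db''$.

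Finally, for each $b''\in[-B,B]$, the event $|b+a-b''|\le c\theta/2$ has probability at least $c'\theta$. The trapping error $O(\rho\theta)$ is $o(\theta)$. Multiplying the three lower bounds proves (ii). ∎

### 5.2 Proof of Proposition 9

Place independent cells at spacing $1/\rho$ in the $r$ direction, with zero potential between them. Shift the whole medium in $r$ by a uniform random amount. We follow a particle up to time $t_*=\rho^{-4}$.

The rescaled potential $W(t_*\,\cdot)$ has $C^\alpha$ norm at most $C\rho^{-4}(\lambda^\alpha\delta+\theta)$. This tends to zero as $\lambda\to\infty$, by the choice of $\eta$. It remains to show that $|q(t_*)-q(0)|/t_*$ has small mean.

*The Markov chain.* Fix a speed $\sigma\in[1/B,B]$ and a starting point outside the cells. By symmetry, assume $v_2>0$. The law of a cell is invariant under translations in $q$. So monotone crossings define a sub-Markov kernel $\mathcal Q$ for $p=v_1\in(-\sigma,\sigma)$.

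Let $\pi$ be the uniform law on $(-\sigma,\sigma)$. The crossing map of each layer is injective, preserves $dq\,dp$ and commutes with translation by its period in $q$. Averaging over the phases gives $\pi\mathcal Q\le\pi$.

If $\mathcal Q$ loses mass, add to it the kernel
$$\frac{(1-\mathcal Q1)(p)\,(\pi-\pi\mathcal Q)(dp')}{1-\pi\mathcal Q1}.$$
We may thus assume that $\mathcal Q$ is Markov with invariant law $\pi$.

Up to time $t_*$ the particle meets at most $n=\lceil(\sigma+1)\rho^{-3}\rceil+2$ cells, and $n\lambda^{-1/4}\to0$. Suppose that its initial slope lies in $[-B,B]$. By Lemma 10(i), its slope stays in $[-8B,8B]$ and it never turns back. Its successive values $p_0,p_1,\dots$ therefore follow the chain $\mathcal Q$.

Write $b(p)=p/\sqrt{\sigma^2-p^2}$. The cells and the two incomplete gaps contribute $O(n+1/\rho)=o(t_*)$ to the displacement. Hence
$$\frac{|q(t_*)-q(0)|}{t_*}\le\rho^3\max_{k\le n}\Big|\sum_{i=1}^kb(p_i)\Big|+o(1). \tag{15}$$

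*The stationary chain.* Let $\hat b=b\,1_{\{|b|\le B\}}$ and $f_l=\sum_{k=0}^{l-1}\mathcal Q^k\hat b$. Stationarity and Lemma 10(ii) give
$$2lB^2\ge\langle(1-\mathcal Q)f_l,f_l\rangle_\pi=\tfrac12\mathbb E_\pi|f_l(p_1)-f_l(p_0)|^2\ge c\rho\,\langle\hat b,f_l\rangle_\pi^2 .$$
The last step uses that $\hat b$ has mean zero and is supported in $\{|b|\le B\}$. Consequently
$$\mathbb E_\pi\Big(\sum_{i=1}^l\hat b(p_i)\Big)^2\le2\sum_{k=1}^l\langle\hat b,f_k\rangle_\pi\le Cl^{3/2}\rho^{-1/2}.$$
Splitting into blocks of length $l=\lceil\rho^{-2}\rceil$, we get
$$\mathbb E_\pi\max_{k\le n}\Big|\sum_{i=1}^k\hat b(p_i)\Big|\le C(n\rho^{1/4}+l)=o(\rho^{-3}).$$
Also $\int|b-\hat b|\,d\pi=(1+B^2)^{-1/2}$. So under $\pi$, the right side of (15) has mean at most $(\sigma+1)/B+o(1)$, uniformly in $\sigma\in[1/B,B]$.

*Maxwellian initial velocities.* Given $\sigma$, the initial direction is uniform. On $\{|b|\le\sqrt B\}$, its law has density at most $\sqrt{1+B}$ with respect to $\pi$. These velocities contribute at most $C_0B^{-1/2}+o(1)$, with $C_0$ an absolute constant.

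In all remaining cases we use $|q(t_*)-q(0)|/t_*\le|v|+2$. The excluded velocities then contribute an amount that tends to zero as $B\to\infty$. The starting point lies in a cell with probability $2\rho$. Choose first $B$ and then $\lambda$ large. ∎

### 5.3 Gluing

In this subsection we do not normalise $e^{-V}$. This does not affect the ratio that defines $\mathfrak g$.

Fix an open cube $O$ and a nonzero $u\in C_c^\infty(O)$.

**Claim.** For every $\varepsilon'>0$ there is $W_O\in C_c^\infty(O)$ with $\|W_O\|_{C^\alpha}\le\varepsilon'$ and the following property. If $W$ is smooth, $|W|\le1$ and $W=W_O$ on $O$, then $\mathcal E(u)\le\varepsilon'$ for the potential $V=V_0+W$.

In the proof, constants depend only on $V_0$, $O$ and $u$. We choose small parameters $\kappa,h,s,\varepsilon_1$, in that order.

Tile $O$ by cubes $Q$ of side $h$ and centre $x_Q$. Let $Q'$ be the concentric cube of side $(1-\kappa)h$. Take $\chi_Q\in C_c^\infty(Q)$ with $0\le\chi_Q\le1$, equal to 1 on $Q'$, and with $|\nabla\chi_Q|\le C/(\kappa h)$.

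By Proposition 9, there is a smooth $W_Q$ with $\|W_Q\|_{C^\alpha}\le\varepsilon_1$ whose flow satisfies
$$\int_Q\int|\nabla u(x_Q)\cdot(X_s-x)|\,M\,dv\,dx\le C\varepsilon_1s|Q| .$$
Set
$$W_O=\sum_Q\chi_Q\big(V_0(x_Q)-V_0+W_Q\big).$$
Then $\|W_O\|_{C^\alpha}\le Ch^{1-\alpha}\kappa^{-\alpha}+C(\kappa h)^{-\alpha}\varepsilon_1$, which is as small as we wish. On $Q'$ we have $V=W_Q+\mathrm{const}$.

We now estimate
$$J=\frac1s\int|u(X_s)-u(x)|\,d\nu$$
for the flow of $V$. The map $(x,v)\mapsto(X_s,-P_s)$ preserves $\nu$ and exchanges $x$ and $X_s$. So, at the cost of a factor 2, we may integrate only over $x\in O$.

Suppose that $x\in Q'$ and $\operatorname{dist}(x,\partial Q')>s(|v|+2)$. Up to time $s$, the trajectory stays in $Q'$ and is a trajectory of $W_Q$. By Taylor's formula, these points contribute at most $C(\varepsilon_1+h)$ to $J$.

The other points of $O\times\mathbb R^d$ have $\nu$-measure at most $C(\kappa+s/h)$. Since $s^{-1}\|U_su-u\|\le\|\nabla u\|\le C$, Cauchy–Schwarz gives
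$$J\le C\big(\varepsilon_1+h+(\kappa+s/h)^{1/2}\big).$$
By invariance of $\nu$ and the triangle inequality, $\|U_tu-u\|_{L^1(\nu)}\le tJ+Cs$ for every $t\ge0$. Since $u$ is bounded, $\mathcal E(u)\le C(J+s)$. This proves the claim.

To finish, take disjoint cubes $O_n$ tending to infinity and nonzero $u_n\in C_c^\infty(O_n)$. There are constants $c_n>0$ such that, whenever $|W|\le1$,
$$\inf_{a\in\mathbb R}\int(u_n-a)^2e^{-V_0-W}dx\ge c_n.$$
We may assume $\varepsilon\le1$. Apply the claim in $O_n$ with $\varepsilon'=\min(2^{-n}\varepsilon,c_n/n)$, and put $W=\sum_{n\ge1}W_{O_n}$.

This potential is smooth and satisfies $\|W\|_{C^\alpha}\le\varepsilon$. The test functions $u_n$ show that $\mathfrak g=0$. By Theorem 3, $\|S_t\|=1$ for all $t$.

Bounded functions $h$ are dense in the mean-zero subspace, and $F(1+ch)$ is a probability density for small $c$. So the supremum in Theorem 2 equals $\|S_t\|=1$. ∎
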